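\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sU}{\mathsf U}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\title{Bulk and interface indices of continuous topological insulators from a single zero mode}
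\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bal's formulas for the bulk and interface indices of Dirac models of topological insulators, and of their stability and correspondence. After an explicit deformation, the Fredholm operator defining each index factors exactly through a first-order differential operator. A sum of squares shows that the latter has a single zero mode. No trace, Chern integral or index theorem is used. The argument is given first in the plane and then in every dimension. It holds under weaker hypotheses than the original one and corrects some of its orientation signs.
\end{abstract}

\section{Introduction}

The phase of a topological insulator is labeled by an integer that survives perturbations of the material. Two insulators with different labels, placed side by side, conduct along their common interface. In the absence of translation invariance, these integers are defined as indices of Fredholm operators \cite{ASS1,BES,PS}.

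Bal \cite{B1} constructed such indices for the Dirac operators on $\R^d$ that describe these materials at low energy. In the plane, the operators read
\[
 H=p_1\sigma_1+p_2\sigma_2+(m+\eta\Delta)\sigma_3,\qquad p=-i\nabla .
\]
His main result is that, up to orientation, the bulk index for a constant mass $m$ and the interface index for a mass going from $m_-$ to $m_+$ are respectively
\begin{equation}\label{eq:nueps}
 \nu=\tfrac12(\sign m+\sign\eta),\qquad \eps=\tfrac12(\sign m_+-\sign m_-).
\end{equation}
Both are stable under relatively compact perturbations, and the second is a difference of two values of the first.

The proof of the bulk formula in \cite{B1}, which is also the one presented in the review \cite{B4}, goes through a trace. It requires the asymptotics of the kernel of the Fermi projection, Russo's Schatten-class criterion, Connes' geometric identity and the evaluation of a Chern number. The interface formula requires in addition an analysis of the branches of spectrum and a separate trace-class estimate. Later treatments of interfaces rest on pseudodifferential calculus and the Fedosov--H\"ormander formula \cite{B2,B3}, or on $K$-theory \cite{KS}.

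Our objective is to obtain all of these indices by finding a kernel. The idea fits in one line. Let $D=p_1+ip_2$, let $\cU=(x_1+ix_2)/|x|$, and let $P$ be the negative spectral projection of $H$ for $m=\eta=\frac12$. Then
\begin{equation}\label{eq:idea}
 (\cU P+I-P)\begin{pmatrix}1&D^*\\D&-1\end{pmatrix}
 =\begin{pmatrix}\cU&0\\0&1\end{pmatrix}\begin{pmatrix}\cU^*&D^*\\D&-\cU\end{pmatrix}.
\end{equation}
The first two matrices are invertible, so the bulk index is the index of the last one. Once $\cU$ is smoothed, that operator has no cokernel and its kernel is spanned by $(1,i)^te^{-\sqrt{1+|x|^2}}$. The same lemma on zero modes gives the bulk and interface indices in all dimensions. Besides this lemma, we use only the spectral theorem, the Stone--Weierstrass theorem and the basic properties of the Fredholm index.

We recover in this way all the index theorems of \cite{B1}, namely Theorems 3.1, 3.9, 4.5, 4.6 and 5.2--5.9 there, and the bulk-interface correspondence. We need no smallness of $\eta$ and no regularity or monotonicity of the mass profile, and the cone may have any shape. Two corrections to the statements are necessary. Some indices have the sign opposite to the printed one (Remarks \ref{rem:sign2} and \ref{rem:signd}); the two-dimensional correspondence is unaffected. Also, one exponent in the odd-dimensional trace formula must be raised (Remark \ref{rem:odd}). The interpretation of the interface index as a conductivity is not revisited.

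Section \ref{sec:model} defines the operators and their indices. Section \ref{sec:2d} treats the plane, with intermediate results stated in any dimension since this costs nothing. Perturbations are considered in section \ref{sec:stab}. Section \ref{sec:nd} contains the remaining matrix algebra for higher dimensions, as well as the trace formulas that are part of the statements in \cite{B1}. Two standard compactness lemmas are proved in the appendix.

Several ideas come from earlier work. That Toeplitz indices equal indices of Callias-type operators is known in great generality \cite{Bu,GH,SS}. The last matrix in \eqref{eq:idea} has the form of the even Callias operator of \cite{SS}, where the equality is proved by spectral flow for a small coupling constant. For Dirac-type Hamiltonians, closely related constructions are the domain-wall classification of \cite{B3}, which exhibits Gaussian zero modes, and the spectral localizer \cite{S}. Graph projections and Cayley transforms are familiar in index theory \cite{ENN,BKR}. The zero modes are those of Jackiw--Rebbi and Jackiw--Rossi \cite{JRe,JRo}, and Lemma \ref{lem:zero} is the Bochner formula for Witten's Laplacian \cite{W} with a convex weight, as in \cite{HS}. Our treatment of interfaces by resolvents is in the spirit of the affiliation arguments of \cite{KS}. The reduction to a massless operator and the deformation to an arctangent are taken from \cite[Section 5]{B1}. What we add is the observation that, for these models, the passage to a Callias operator is an exact algebraic identity, so that none of the general theorems is needed.

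\section{Dirac operators and their indices}\label{sec:model}

We write $\av x=(1+|x|^2)^{1/2}$, $\hat x=x/|x|$ and $p^2=-\Delta$. A \emph{Clifford family} is a family of pairwise anticommuting Hermitian matrices with square $I$. Following the conventions of \cite{B1}, set
\[
 \Gamma_0=(1),\qquad \Gamma_{2\kappa+2}=(\sigma_1\otimes\Gamma_{2\kappa},\ \sigma_2\otimes I,\ \sigma_3\otimes I).
\]
Thus $\Gamma_2$ consists of the Pauli matrices, and $\Gamma_{2\kappa}$ is a Clifford family of $2\kappa+1$ matrices of size $2^\kappa$ whose ordered product is $i^\kappa$.

Let $d\ge2$. For $d=2\kappa$, put $(\gamma^1,\dots,\gamma^{d+1})=\Gamma_{2\kappa}$. For $d=2\kappa+1$, put $(\gamma^1,\dots,\gamma^{d+1},\gamma_0)=\Gamma_{2\kappa+2}$. Denote by $N$ the size of these matrices. The Hamiltonian on $L^2(\R^d;\C^N)$ is
\begin{equation}\label{eq:H}
 H=\sum_{j=1}^d(Ap)_j\gamma^j+(m-\eta|Ap|^2)\gamma^{d+1},
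\end{equation}
where $A$ is a real invertible matrix. For odd $d$, it anticommutes with $\gamma_0$. Throughout,
\[
 a=\sign\det A,\qquad O={\rm Diag}(1,\dots,1,a),
\]
so that $A$ is joined to $O$ by a path of invertible matrices.

The indices are defined on $\R^n$, with $n=d$ in the bulk and $n=d-1$ at an interface. For $n=2\kappa$ or $n=2\kappa+1$, let $X=\sum_{j=1}^n\hat x_j\Gamma_{2\kappa}^j$, acting on an auxiliary copy of $\C^{2^\kappa}$. It defines a unitary $\cU$ or a projection $\cP$ by
\[
 X=\begin{pmatrix}0&\cU^*\\\cU&0\end{pmatrix}\quad(n\text{ even}),\qquad \cP=\tfrac12(I+X)\quad(n\text{ odd}).
\]
In particular, $\cP=\mathbf 1_{x>0}$ for $n=1$ and $\cU=(x_1+ix_2)/|x|$ for $n=2$. Tensor products with identity matrices are not written. For an orthogonal projection $P$ ($n$ even) or a unitary $U$ ($n$ odd), we set
\[
 \Ind(P)=\Index P\cU P|_{\Ran P},\qquad \Ind(U)=\Index\cP U\cP|_{\Ran\cP},
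\]
with $\Index T=\dim\Ker T-\dim\Ker T^*$.

Let $\fh$ be a Hilbert space and $\cK(\fh)$ its compact operators. We call an operator on $L^2(\R^n;\fh)$ \emph{regular} if it has the form $G_\infty+G(p)$, with $G_\infty$ a fixed bounded operator on $\fh$ and $G\in C_0(\R^n;\cK(\fh))$. By Lemma \ref{lem:compact}, regular operators commute with $X$ modulo compact operators. It follows (see the appendix) that for regular $P$ and $U$ the above operators are Fredholm and
\begin{equation}\label{eq:forms}
 \Ind(P)=\Index(\cU P+I-P),\qquad \Ind(U)=\Index(\cP U+I-\cP).
\end{equation}
Moreover, $\Ind$ is additive, is unchanged along norm-continuous paths of regular projections or unitaries, and vanishes on constants.

\section{Two-dimensional bulk and interface Hamiltonians}\label{sec:2d}

\subsection{Bulk index}

In the bulk, $m$ and $\eta$ are nonzero constants. Set $F=\sign H$ and $P=\frac12(I-F)$.

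\begin{theorem}\label{thm:bulk2}
Let $d=2$. Then $P\cU P$ is Fredholm on $\Ran P$ and $\Ind(P)=a\nu$.
\end{theorem}

We first deform the parameters to values for which $F$ is rational.

\begin{proposition}\label{prop:deform}
In any dimension, $F$ is regular. It is joined, by a norm-continuous path of regular involutions that are real combinations of the $\gamma^j$, to a constant if $m\eta<0$, and to
\[
 F_0=\frac{2\sum_{j\le d}O_{jj}p_j\gamma^j+(1-p^2)s\gamma^{d+1}}{1+p^2},\qquad s=\sign m,
\]
if $m\eta>0$.
\end{proposition}

\begin{proof}
The symbol of $F$ is $\sum_jh_j\gamma^j/|h|$ with $h(k)=(Ak,\,m-\eta|Ak|^2)\ne0$. As $|k|\to\infty$, $h/|h|$ tends to $(0,-\sign\eta)$, locally uniformly in $(A,m,\eta)$. Hence $F$ is regular and norm-continuous in these parameters. If $m\eta<0$, the last component of $h$ never vanishes and we scale the others to $0$. If $m\eta>0$, we move $A$ to $O$ and $(m,\eta)$ linearly to $(\frac s2,\frac s2)$, where $|h|=\frac12(1+|k|^2)$.
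\end{proof}

The index at the end of the path is computed by factorization.

\begin{proposition}\label{prop:even}
Let $n=2\kappa$, and let $g_0,\dots,g_n$ be a Clifford family of size $2^\kappa$ with $g_1\cdots g_n=\theta i^\kappa g_0$, $\theta=\pm1$. Let $K=\sum_{j\ge1}p_jg_j$ and
\[
 P_0=\frac12-\frac{2K+(1-p^2)g_0}{2(1+p^2)} .
\]
Then $\Ind(P_0)=(-1)^{\kappa+1}\theta$.
\end{proposition}

Theorem \ref{thm:bulk2} follows by taking $(g_1,g_2,g_0)=(\sigma_1,a\sigma_2,s\sigma_3)$, for which $\theta=as$. The proposition relies on the following lemma, which contains the only computation of a kernel in more than one variable. We set $\phi(x)=x/\av x$.

\begin{lemma}\label{lem:zero}
Let $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ be a Clifford family of size $2^n$, and let
\[
 \cD=\sum_{j=1}^n\big(\alpha_jp_j+\beta_j\phi_j(x)\big),\qquad \omega=\prod_{j=1}^n(i\alpha_j\beta_j).
\]
Then $\cD$ is self-adjoint on $H^1(\R^n)$, and its kernel is spanned by one function $e^{-\av x}v$, where $v$ is a constant vector with $\omega v=v$.
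\end{lemma}

\begin{proof}
The operator $\cD$ is a bounded symmetric perturbation of $\sum\alpha_jp_j$, hence self-adjoint. Let $f=\av x$, with derivatives $f_j=\phi_j$ and $f_{jl}$, and let $c_j=\alpha_j-i\beta_j$. We have
\[
 \cD^2=p^2+|\nabla f|^2-i\sum_{j,l}f_{jl}\alpha_j\beta_l,\qquad
 c_j^*c_l+c_l^*c_j=4\delta_{jl}-2i(\alpha_j\beta_l+\alpha_l\beta_j),
\]
as well as $\sum_j(\partial_j+f_j)^*(\partial_j+f_j)=p^2+|\nabla f|^2-\Delta f$. Therefore
\[
 \|\cD u\|^2=\sum_j\|(\partial_j+f_j)u\|^2+\frac12\int_{\R^n}\sum_{j,l}f_{jl}\,(c_ju,c_lu)\,dx
\]
for $u\in C_c^\infty$, and by density for $u\in H^1$. The Hessian $f_{jl}=(\delta_{jl}-\phi_j\phi_l)/\av x$ is positive definite. So $\cD u=0$ if and only if $u=e^{-f}v$, with $v$ constant and $c_jv=0$ for all $j$.

The last condition reads $i\alpha_j\beta_jv=v$. The $n$ involutions $i\alpha_j\beta_j$ commute, and $\alpha_j$ reverses the sign of the $j$th one only. Their $2^n$ joint eigenspaces thus have the same dimension, which is $1$.
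\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
Let $\Lambda=K+g_0$. Since $\Lambda^2=1+p^2$, it is an isomorphism from $H^1$ to $L^2$. Since $\Lambda g_0\Lambda=2K+(1-p^2)g_0$, we have $P_0\Lambda=\Lambda\,\frac12(I-g_0)$. In the eigenspaces $g_0=1$ and $g_0=-1$, write
\[
 \Lambda=\begin{pmatrix}1&D^*\\D&-1\end{pmatrix}.
\]
Then $P_0$ annihilates the first column of $\Lambda$ and preserves the second, so
\[
 (\cU P_0+I-P_0)\Lambda=\begin{pmatrix}1&\cU D^*\\D&-\cU\end{pmatrix}
 =\begin{pmatrix}\cU&0\\0&1\end{pmatrix}B,\qquad B=\begin{pmatrix}\cU^*&D^*\\D&-\cU\end{pmatrix}.
\]
By \eqref{eq:forms}, $B:H^1\to L^2$ is Fredholm with index $\Ind(P_0)$. A subscript $\phi$ will mean that $\hat x$ is replaced by $\phi(x)$. As $\hat x-\phi(x)$ vanishes at infinity, $B-B_\phi$ is compact from $H^1$ to $L^2$ by Lemma \ref{lem:compact}, and $B_\phi$ has the same index.

Apply Lemma \ref{lem:zero} with $\alpha_j=g_j\otimes I$ and $\beta_j=g_0\otimes\Gamma_{2\kappa}^j$. Then
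\[
 \cD=\begin{pmatrix}X_\phi&D^*\\D&-X_\phi\end{pmatrix}
\]
anticommutes with $\rho=g_0\otimes\Gamma_{2\kappa}^{n+1}$, and its restriction to $\{\rho=-1\}$ is $B_\phi$. The kernel and cokernel of $B_\phi$ are thus the parts of $\Ker\cD$ where $\rho=-1$ and $\rho=1$. Finally, $(ig_jg_0)(ig_lg_0)=g_jg_l$ for $j,l\ge1$, so
\[
 \omega=g_1\cdots g_n\otimes\Gamma_{2\kappa}^1\cdots\Gamma_{2\kappa}^n=(-1)^\kappa\theta\rho .
\]
The zero mode has $\rho=(-1)^\kappa\theta$, and the index is the opposite of this number.
\end{proof}

\subsection{Interface index}

Now $m=m(x_1)$ is a bounded measurable real function with nonzero limits $m_\pm$ as $x_1\to\pm\infty$, and $\eta$ is any real number. Let $H_\pm$ be the operators \eqref{eq:H} with constant masses $m_\pm$. A \emph{switch function} is a continuous real function $\chi$ equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$, for some $\delta>0$ such that $(-\delta,\delta)$ contains no spectrum of $H_\pm$.\footnote{This includes the functions used in \cite{B1}, where $A=I$, $\delta<m_0\le|m_\pm|$ and $2|\eta|m_0<1$. Indeed, for $|k|\le m_0$ one then has $|m_\pm-\eta|k|^2|\ge m_0-|k|^2/(2m_0)\ge(m_0^2-|k|^2)^{1/2}$.}

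We write $x=(x_1,x')$ and take $\fh=L^2(\R_{x_1};\C^N)$. The operator $H$ is then a Fourier multiplier in $x'$, whose symbol $H(k')$ is self-adjoint on $\fh$. Indices are taken in the variables $x'$. For $d=2$, this means $\cP=\mathbf 1_{x_2>0}$.

\begin{theorem}\label{thm:int2}
Let $d=2$, let $\chi$ be a switch function and $\sU=e^{2\pi i\chi(H)}$. Then $\cP\sU\cP$ is Fredholm on $\Ran\cP$ and $\Ind(\sU)=a\eps$.
\end{theorem}

The proof uses three propositions. The first gives the Fredholm property and allows us to set $\eta=0$.

\begin{proposition}\label{prop:fiber}
Let $d\ge2$ and $w\in C_0(\R)$. Then $w(H)$ is norm-continuous in $(A,\eta)$. If $w$ vanishes on the spectra of $H_\pm$, then $k'\mapsto w(H(k'))$ belongs to $C_0(\R^{d-1};\cK(\fh))$.
\end{proposition}

\begin{proof}
Let $M=m(x_1)\gamma^{d+1}$ and $M_\pm=m_\pm\gamma^{d+1}$. For $z\in\{i,-i\}$, let $R$, $R_\pm$ and $R_0$ be the resolvents at $z$ of $H(k')$, $H_\pm(k')$ and $H(k')-M$. The operator $R_0$ is a multiplier in $k_1$ whose symbol is jointly continuous in $(A,\eta,k)$ and bounded by $\av{Ak}^{-1}$. Hence $R_0$ is norm-continuous in $(A,\eta,k')$ and tends to $0$ as $|k'|\to\infty$, locally uniformly in $(A,\eta)$. These properties pass to $R$ by the identities
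\[
 R=(I-RM)R_0,\qquad R-\tilde R=(I-RM)(R_0-\tilde R_0)(I-M\tilde R),
\]
where the tilde denotes other values of $(A,\eta,k')$. They pass to $w(H(k'))$ because $w$ is a uniform limit of polynomials in $(E\mp i)^{-1}$ without constant term. In particular, $w(H)$ is norm-continuous.

It remains to prove compactness. With $J_\pm=\mathbf 1_{\pm x_1>0}$, the resolvent identity gives
\[
 RJ_\pm-J_\pm R_\pm=\big(I-R(M-M_\pm)\big)[R_\pm,J_\pm]-R\,(M-M_\pm)J_\pm\,R_\pm .
\]
The function $(M-M_\pm)J_\pm$ vanishes at both ends of $\R$, so both terms are compact by Lemma \ref{lem:compact} with $n=1$. By Lemma \ref{lem:SW}, $w(H(k'))J_\pm-J_\pm w(H_\pm(k'))$ is compact. Since $w(H_\pm(k'))=0$ and $J_++J_-=I$, the result follows.
\end{proof}

The second proposition isolates the interface modes. Let $\tau=i\gamma^1\gamma^{d+1}$.

\begin{proposition}\label{prop:reduce}
Let $d\ge2$, $\eta=0$ and $A=O$. The space $\fh_0=\Ker H(0)$ is trivial if $\eps=0$, and is identified with $\Ker(\tau-\eps)\subset\C^N$ otherwise. Both $L^2(\R^{d-1};\fh_0)$ and $L^2(\R^{d-1};\fh_0^\perp)$ reduce $H$, and also $\gamma_0$ when $d$ is odd. On the second space, $H$ has a spectral gap at $0$. On the first, $H$ equals
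\[
 K_I=\sum_{j=2}^dO_{jj}p_j\gamma^j .
\]
\end{proposition}

\begin{proof}
We have $H(0)=-i\gamma^1(\partial_1+m\tau)$. The solutions of $H(0)u=0$ are $u=\exp(-\tau\int_0^{x_1}m)\,v$. For $v\ne0$, they are square integrable exactly when $\eps\ne0$ and $\tau v=\eps v$. By Proposition \ref{prop:fiber}, $0$ is not in the essential spectrum of $H(0)$, so $|H(0)|\ge c>0$ on $\fh_0^\perp$. The matrices $\gamma^2,\dots,\gamma^d$ and $\gamma_0$ anticommute with $H(0)$, and hence preserve $\fh_0$ and $\fh_0^\perp$. The same anticommutation gives $H(k')^2=H(0)^2+|k'|^2$, which is at least $c^2$ on $\fh_0^\perp$.
\end{proof}

The third proposition is the odd counterpart of Proposition \ref{prop:even}.

\begin{proposition}\label{prop:odd}
Let $n=2\kappa+1$, and let $g_1,\dots,g_n$ be a Clifford family of size $2^\kappa$ with $g_1\cdots g_n=\theta i^\kappa$, $\theta=\pm1$. Let $K=\sum_jp_jg_j$ and $C=(K-i)(K+i)^{-1}$. Then $\Ind(C)=(-1)^\kappa\theta$.
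\end{proposition}

\begin{proof}
The unitary $C$ is regular, $K+i$ is an isomorphism from $H^1$ to $L^2$, and
\[
 (\cP C+I-\cP)(K+i)=K-iX .
\]
As before, $\Ind(C)$ is therefore the index of $K-iX_\phi$. Apply Lemma \ref{lem:zero} with $\alpha_j=\sigma_1\otimes g_j\otimes I$ and $\beta_j=-\sigma_2\otimes I\otimes\Gamma_{2\kappa}^j$. Then
\[
 \cD=\begin{pmatrix}0&K+iX_\phi\\K-iX_\phi&0\end{pmatrix},\qquad
 \omega=\prod_j\big(\sigma_3\otimes g_j\otimes\Gamma_{2\kappa}^j\big)=(-1)^\kappa\theta\,\sigma_3\otimes I\otimes I .
\]
The zero mode lies in the kernel of $K-iX_\phi$ if $(-1)^\kappa\theta=1$, and in its cokernel otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int2}]
We have $\sU=I+w(H)$, where $w=e^{2\pi i\chi}-1$ vanishes outside $(-\delta,\delta)$. By Proposition \ref{prop:fiber}, $\sU$ is regular. Switch functions form a convex set, so $\Ind(\sU)$ does not depend on $\chi$ and we may shrink $\delta$ at will.

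Join $(A,\eta)$ to $(O,0)$ by a path. Along it, the vectors $(Ak,m_\pm-\eta|Ak|^2)$ never vanish and are uniformly large for large $k$. A fixed interval $(-\delta,\delta)$ therefore stays free of spectrum of $H_\pm$. By Proposition \ref{prop:fiber}, we may assume that $(A,\eta)=(O,0)$.

For $\delta$ small, Proposition \ref{prop:reduce} shows that $w(H)=0$ on $L^2(\R^{d-1};\fh_0^\perp)$, which contributes nothing to the index. This settles the case $\eps=0$. Otherwise, we are left with $e^{2\pi i\chi(K_I)}$ on $L^2(\R^{d-1};\fh_0)$. Since $\fh_0$ is finite dimensional and $K_I^2=|p'|^2$, this operator is regular for every continuous $\chi$ with limits $0$ at $-\infty$ and $1$ at $+\infty$. We deform $\chi$ linearly to $\chi_1=\frac12+\frac1\pi\arctan$, for which
\[
 e^{2\pi i\chi_1(K_I)}=(K_I-i)(K_I+i)^{-1}.
\]
For $d=2$, we have $\tau=\sigma_2$ and $K_I=a\eps p_2$. Proposition \ref{prop:odd} with $\kappa=0$ gives the index $a\eps$.
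\end{proof}

\begin{remark}\label{rem:sign2}
Theorems 3.1 and 3.9 of \cite{B1} state the values $-\nu$ and $-\eps$ for these indices when $A=I$. Our signs can be checked directly: $(1,i)^te^{-\av x}$ is annihilated by $B_\phi$ with $D=p_1+ip_2$, and $e^{-|x|}$ is annihilated by $p-i\sign x$. The discrepancy arises in Propositions 3.6 and 3.13 of \cite{B1}, where multiplication by $x_j$ should become $i\partial_{k_j}$ under the Fourier transform. Our interface sign agrees with the later paper \cite{B3}.
\end{remark}

\section{Stability and bulk-interface correspondence}\label{sec:stab}

Let $V$ be a bounded self-adjoint operator and $H_V=H+V$. We say that $V$ is \emph{admissible} for $H$ if $(H_V-z)^{-1}-(H-z)^{-1}$ is compact for some nonreal $z$. By Lemma \ref{lem:compact} and the resolvent identity, this holds for the operators above when $V$ is a bounded Hermitian matrix function vanishing at infinity.

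\begin{proposition}\label{prop:stab}
If $V$ is admissible and $f$ is continuous on $\R$ with finite limits at $\pm\infty$, then $f(H_V)-f(H)$ is compact.
\end{proposition}

\begin{proof}
Let $R_V(z)$ and $R(z)$ be the resolvents and $S(z)$ their difference. The identity
\[
 S(z')=\big(I+(z'-z)R_V(z')\big)\,S(z)\,\big(I+(z'-z)R(z')\big)
\]
shows that $S(z')$ is compact for every nonreal $z'$. Lemma \ref{lem:SW} with $J=I$ gives the result for $f\in C_0(\R)$. Modulo $C_0(\R)$ and constants, $f$ is a multiple of $\arctan E=\int_1^\infty E(E^2+t^2)^{-1}dt$. Now
\[
 \arctan H_V-\arctan H=\frac12\int_1^\infty\big(S(it)+S(-it)\big)\,dt
\]
converges in norm, because $\|S(\pm it)\|\le\|V\|t^{-2}$. It is therefore compact.
\end{proof}

Consider now a finite direct sum $H$ of two-dimensional operators \eqref{eq:H}, with parameters $(A_j,m_j,\eta_j)$ and corresponding integers $a_j,\nu_j,\eps_j$. The perturbation may couple the blocks. Let $\chi$ be a switch function for every block, where $H_\pm=H$ in the bulk case.

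\begin{theorem}\label{thm:stab}
Let $V$ be admissible for $H$.
\begin{enumerate}
\item[(i)] In the bulk case, let $P_V=I-\chi(H_V)$. Then $P_V\cU P_V+I-P_V$ is Fredholm with index $\sum_ja_j\nu_j$.
\item[(ii)] In the interface case, $\cP e^{2\pi i\chi(H_V)}\cP$ is Fredholm on $\Ran\cP$ with index $\sum_ja_j\eps_j$.
\item[(iii)] Suppose in (ii) that all $\eta_j\ne0$ and that $V$ is also admissible for $H_\pm$. Then the index in (ii) equals $N_+-N_-$, where $N_\pm$ is the index in (i) for $H_\pm+V$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:stab}, the operators in (i) and (ii) are compact perturbations of those with $V=0$. The latter are direct sums of the operators of Theorems \ref{thm:bulk2} and \ref{thm:int2}. Statement (iii) follows from \eqref{eq:nueps}.
\end{proof}

\section{Generalization to higher dimensions}\label{sec:nd}

Only the verification of the Clifford relations remains. We write $d=2\kappa$ or $d=2\kappa+1$ and set $e_d=(-1)^{\kappa+1}$, so that $e_2=1$.

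\subsection{Bulk Hamiltonians}

Let $m$ and $\eta$ be nonzero constants. For even $d$, let $P=\frac12(I-F)$ as before. For odd $d$, the involution $F$ anticommutes with $\gamma_0=\sigma_3\otimes I$, and its lower left block is a unitary $U$.

\begin{theorem}\label{thm:bulkd}
The operator $P\cU P$ ($d$ even) or $\cP U\cP$ ($d$ odd) is Fredholm on the range of the projection, with index $e_d\,a\nu$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:deform}, the index is defined, it vanishes if $m\eta<0$, and otherwise we may take $F=F_0$. For even $d$, Proposition \ref{prop:even} applies with $g_j=O_{jj}\gamma^j$, $g_0=s\gamma^{d+1}$ and $\theta=as$. For odd $d$, let $g_j=-sO_{jj}\Gamma_{2\kappa}^j$, for which $\theta=-as$. In the notation of Proposition \ref{prop:odd}, the lower left block of $F_0$ is
\[
 \frac{-2sK+is(1-p^2)}{1+p^2}=-is\,C .
\]
In both cases, the index is $(-1)^{\kappa+1}as$.
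\end{proof}

\subsection{Interface Hamiltonians}

Let $m(x_1)$, $\eta$ and $\chi$ be as in section \ref{sec:2d}. The objects introduced in \cite{B1} are
\[
 \sU=e^{2\pi i\chi(H)}\quad(d\text{ even}),\qquad
 \sP=\tfrac12\big(I+e^{-i\pi\chi(H)}\gamma_0e^{i\pi\chi(H)}\big)\quad(d\text{ odd}).
\]

\begin{theorem}\label{thm:intd}
The operator $\cP\sU\cP$ ($d$ even) or $\sP\cU\sP$ ($d$ odd) is Fredholm on the range of the projection, with index $e_d\,a\eps$.
\end{theorem}

\begin{proof}
For odd $d$, the relation $\gamma_0H=-H\gamma_0$ gives
\[
 \sP=\tfrac12(I-\gamma_0)+\gamma_0w(H),\qquad w(E)=\tfrac12\big(1+e^{i\pi(\chi(E)-\chi(-E))}\big).
\]
Here again, $w$ vanishes outside $(-\delta,\delta)$ for a switch function, and $w\in C_0(\R)$ whenever $\chi$ has limits $0$ and $1$. For either parity, the proof of Theorem \ref{thm:int2} thus shows that the index is defined and vanishes if $\eps=0$. It also shows that otherwise we may replace $H$ by $K_I$ on $\Ker(\tau-\eps)$, a space of dimension $N/2$, and $\chi$ by $\chi_1$. To find the orientation, we use
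\[
 \gamma^1\cdots\gamma^{d+1}=(-1)^d\,i\,\gamma^2\cdots\gamma^d\,\tau .
\]

For $d=2\kappa$, the left-hand side is $i^\kappa$, so $\gamma^2\cdots\gamma^d=\eps i^{\kappa-1}$ on $\Ker(\tau-\eps)$. Proposition \ref{prop:odd} with $n=2\kappa-1$ and $\theta=a\eps$ gives the index $(-1)^{\kappa-1}a\eps$.

For $d=2\kappa+1$, the left-hand side is $i^{\kappa+1}\gamma_0$, so $\gamma^2\cdots\gamma^d=\eps i^\kappa g_0$ on $\Ker(\tau-\eps)$, with $g_0=-\gamma_0$. Since $e^{i\pi\chi_1(K_I)}=i(1+iK_I)\av{p'}^{-1}$, we find
\[
 \sP=\frac12-\frac{2ig_0K_I+(1-|p'|^2)g_0}{2(1+|p'|^2)} .
\]
This is $P_0$ for the Clifford family $g_{j-1}=ig_0O_{jj}\gamma^j$, $2\le j\le d$. The factors $ig_0$ cancel in pairs in the product of these matrices, so $\theta=a\eps$. Proposition \ref{prop:even} gives the index $(-1)^{\kappa+1}a\eps$.
\end{proof}

Theorem \ref{thm:stab} now holds in every dimension, with both sums multiplied by $e_d$ and with the same proof. For odd $d$, the perturbed operators are defined as in \cite{B1}. In the bulk, $U$ is replaced by the lower left block of $2\chi(H_V)-I$. At an interface, $H$ is replaced by $H_V$ in the definition of $\sP$. Both changes are compact by Proposition \ref{prop:stab}.

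\begin{remark}\label{rem:signd}
In \cite[Section 5]{B1}, $A=I$ and the mass depends on $x_d$. A cyclic relabeling of the coordinates reduces this to our setting with $a=(-1)^{d-1}$. In the conventions of \cite{B1}, the bulk and interface indices are therefore $(-1)^{\lfloor d/2\rfloor+1}\nu$ and $(-1)^{\lceil d/2\rceil}\eps$. The values printed there are $-\nu$ and $\eps$.
\end{remark}

\subsection{Trace formulas}

The higher-dimensional bulk theorems of \cite{B1} also express the index as a trace. Nothing above depends on this, but we derive it for completeness. Let $\cI_q$ denote the Schatten classes. We use two published results.
\begin{itemize}
\item For $2\le q<\infty$, $\|b(x)g(p)\|_{\cI_q}\le C\|b\|_{L^q}\|g\|_{L^q}$ \cite[Theorem 4.1]{Si}.
\item If $\Pi$ is an orthogonal projection, $W$ is unitary and $T=\Pi-W\Pi W^*\in\cI_l$ with $l$ odd, then $\Tr T^l=-\Index\Pi W\Pi|_{\Ran\Pi}$ \cite{ASS1,ASS2}.
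\end{itemize}

\begin{proposition}
In Theorem \ref{thm:bulkd}, let $(\Pi,W)=(P,\cU)$ or $(\cP,U)$. Then $T\in\cI_q$ for every $q>d$. In particular, $T^{d+1}$ is trace-class, and the index equals $-\Tr T^l$ for every odd $l>d$.
\end{proposition}

\begin{proof}
As $T=[\Pi,W]W^*$, it suffices to show that $[\hat x_j,F]\in\cI_q$. The symbol of $F$ differs from a constant by $O(\av k^{-1})$, and $\hat x_j-\phi_j=O(\av x^{-2})$. Both functions are in $L^q$, so $[\hat x_j-\phi_j,F]\in\cI_q$.

Let $R_t=(H-it)^{-1}$. From $F=\frac1\pi\lim_{L\to\infty}\int_{-L}^LR_t\,dt$ (a strong limit), we get
\[
 [\phi_j,F]=\frac1\pi\int_\R R_t[H,\phi_j]R_t\,dt .
\]
Here $[H,\phi_j]=b_0(x)+\sum_rb_r(x)p_r$, with coefficients $O(\av x^{-1})$. The symbol of $R_t$ is $O((\av t+|k|^2)^{-1})$. Hence $\|R_tb_r\|_{\cI_q}\le C\av t^{-1+d/(2q)}$ and $\|R_t\|+\|p_rR_t\|\le C\av t^{-1/2}$. The product of these bounds is integrable when $q>d$.
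\end{proof}

The commutator expressions in \cite{B1} are rewritings of this trace, by the identity $T^{2r+1}=(-1)^{r+1}W([\Pi,W^*][\Pi,W])^r[\Pi,W^*]$.

\begin{remark}\label{rem:odd}
For odd $d\ge3$, Theorem 5.4 of \cite{B1} uses $l=d$. This must be replaced by $l=d+2$, since $T^d$ is not trace-class. Indeed, $T$ is self-adjoint, so otherwise every $[\hat x_j,U]$ would lie in $\cI_d$. The symbol of $U$ is not constant, so we can choose $\psi,\psi'\in C_c^\infty$ such that the vector $c$ with components $c_j=(\psi',[x_j,U]\psi)$ is nonzero. For the translates $\psi_y,\psi'_y$ by $y$, a Taylor expansion of $\hat x$ gives
\[
 (\psi'_y,[\hat x_j,U]\psi_y)=|y|^{-1}\big(c_j-\hat y_j\,\hat y\cdot c\big)+O(|y|^{-2}).
\]
On a sufficiently sparse lattice, each family of translates is orthogonal. Membership in $\cI_d$ would then make these numbers $d$-summable in $y$. They are not, because $c-\hat y(\hat y\cdot c)\ne0$ on an open set of directions.
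\end{remark}

\appendix
\section{Fredholm and compact operators}

We use that the Fredholm index is invariant under compact perturbations and norm-continuous deformations. Let $\Pi$ be an orthogonal projection and $W$ a unitary with $[\Pi,W]$ compact. The operators
\[
 \Pi W\Pi+I-\Pi,\qquad W\Pi+I-\Pi,\qquad \Pi W+I-\Pi
\]
differ by compact operators. Replacing $W$ by $W^*$ gives their inverses modulo compact operators. They are therefore Fredholm, with the index of $\Pi W\Pi|_{\Ran\Pi}$. If $[\Pi,W]=0$, they are unitary. This justifies \eqref{eq:forms} and the properties listed after it.

\begin{lemma}\label{lem:compact}
Let $G\in C_0(\R^n;\cK(\fh))$, and let $b$ be a bounded function vanishing at infinity. Then $b(x)G(p)$ and $[\hat x_j,G(p)]$ are compact on $L^2(\R^n;\fh)$.
\end{lemma}

\begin{proof}
By linearity and density, we may assume that $G(p)$ is the tensor product of a finite-rank operator on $\fh$ with convolution by some $u\in C_c^\infty(\R^n)$. The scalar factors of the two operators then have kernels $c(x,y)u(x-y)$, with $c=b(x)$ or $c=\hat x_j-\hat y_j$. In both cases $c$ is bounded, and tends to $0$ as $|x|\to\infty$ uniformly for $x-y$ in the support of $u$. The part of the kernel where $|x|\le L$ is Hilbert--Schmidt. By Young's inequality, the norm of the remainder tends to $0$ as $L\to\infty$.
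\end{proof}

\begin{lemma}\label{lem:SW}
Let $H_1,H_2$ be self-adjoint and $J$ bounded. If $(H_1-z)^{-1}J-J(H_2-z)^{-1}$ is compact for $z=\pm i$, then $w(H_1)J-Jw(H_2)$ is compact for every $w\in C_0(\R)$.
\end{lemma}

\begin{proof}
The functions $w$ with this property form a closed subalgebra of $C_0(\R)$. It contains $(E\mp i)^{-1}$, so it is all of $C_0(\R)$ by the Stone--Weierstrass theorem.
\end{proof}

\end{document}
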